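\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{sublemma}{Lemma}[theorem]

\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\TA}{\mathrm{TA}}

\title[Counting suffices for non-absoluteness]{Counting suffices for the non-absoluteness of satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hamkins and Yang that two models of set theory can share their natural numbers, with the same arithmetic operations, and still assign opposite truth values to an arithmetic sentence. The proof uses no saturation, no overspill and no theorem on definability, not even Tarski's. We color the natural numbers with finitely many colors, and the disputed sentence says that a certain number is the first of its color. The same argument applies to iterated truth, projective truth, truth in $H_{\omega_2}$ and $V_\delta$, and arbitrary undefinable predicates.
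\end{abstract}

\maketitle

\section{Introduction}

An arithmetic sentence speaks only of numbers, sums and products. One might therefore expect two universes of sets that agree about all of these to agree also about which arithmetic sentences are true. Hamkins and Yang \cite{HY} proved that they need not, and argued from this that a definite conception of the natural numbers does not by itself secure a definite conception of arithmetic truth. Since the theorem carries this philosophical weight, it is worth knowing how little is needed to prove it.

The shorter of their two proofs, which incorporates a simplification due to Woodin, starts from a countable $\omega$-nonstandard model $M$ of set theory. The arithmetic of $M$, expanded by its set of truths $\TA^M$, is computably saturated. Saturation and Tarski's undefinability theorem together yield a true sentence and a false sentence whose codes have the same arithmetic type. Saturation is used again to find an automorphism taking one to the other, and the second model is obtained by copying $M$ along this automorphism.

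In this article we shall keep the last step, but write the two sentences down explicitly. The pigeonhole principle will make one true and the other false, and the automorphism will come from what the sentences themselves say. We take only two facts from logic for granted.
\begin{itemize}
\item A countable, finitely satisfiable theory has a countable model.
\item Primitive recursive functions, such as the operations of syntax, are definable in arithmetic.
\end{itemize}
The complete proof is in section \ref{Section.Arithmetic}. In section \ref{Section.Structures} we apply it to other structures, and in section \ref{Section.Conclusions} we compare it with the earlier arguments.

The devices we use are classical, and we should say where they come from. Our colors are the finite back-and-forth invariants of Hintikka \cite{Hin}, Fra\"\i ss\'e \cite{Fra} and Ehrenfeucht \cite{Ehr}. Counting down from a nonstandard number to turn them into an isomorphism, as in lemma \ref{Lemma.Countdown}, is Lindstr\"om's idea \cite{Lin}; see also \cite{Vaa}. Counting below a nonstandard bound is a familiar source of automorphisms of models of arithmetic \cite{KS}. The use of a least number in place of the fixed-point lemma is in the spirit of Boolos's proof of incompleteness \cite{Boo}, and Kossak \cite{Kos} presents diagonal-free proofs of Tarski's theorem by way of nonstandard models. As for the phenomenon itself, incompatible satisfaction classes go back to Krajewski \cite{Kra}. Automorphic images of undefinable sets and of satisfaction classes were studied by Schlipf \cite{Sch} and by Kossak and Kotlarski \cite{KK}, and Wcis\l o \cite{Wci} shows that a full satisfaction class, even without induction, separates two elements of the same arithmetic type. What we add is the choice of sentence, which lets a single coloring supply both the disagreement and the automorphism.

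\section{A disputed arithmetic sentence}\label{Section.Arithmetic}

For a model $M$ of $\ZFC$, let $\N^M$ be the structure $\langle\N,+,\cdot,0,1,<\rangle$ as computed in $M$. Sentences are identified with their G\"odel codes. Here is the main theorem of \cite{HY}.

\begin{theorem}[Hamkins and Yang]\label{Theorem.Main}
Let $T$ be a consistent extension of $\ZFC$. Then there are models $M_1$ and $M_2$ of $T$ with $\N^{M_1}=\N^{M_2}$, and an arithmetic sentence in this common structure that is true according to $M_1$ and false according to $M_2$.
\end{theorem}

We first describe the sentence, working in $\ZFC$. Call a formula \emph{basic} if it has one of the forms
$$x_i=x_j,\quad x_i<x_j,\quad x_i=0,\quad x_i=1,\quad x_i+x_j=x_l,\quad x_i\cdot x_j=x_l.$$
Define the \emph{$n$-color} $c_n(\vec a)$ of an $m$-tuple $\vec a$ of natural numbers by
\begin{align*}
c_0(\vec a)&=\text{the set of basic formulas in $x_1,\dots,x_m$ true of $\vec a$},\\
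c_{n+1}(\vec a)&=\bigl\langle\, c_0(\vec a),\ \{\,c_n(\vec a,u)\mid u\in\N\,\}\,\bigr\rangle.
\end{align*}
By induction on $n$, the tuples of any given length have only finitely many $n$-colors, since a finite set has finitely many subsets.

For tuples of equal length, write $\vec a\sim_n\vec b$ when $c_n(\vec a)=c_n(\vec b)$. By definition, $\vec a\sim_{n+1}\vec b$ holds just in case
\begin{equation}
\vec a\sim_0\vec b\ \ \wedge\ \ \forall u\,\exists v\ (\vec a,u)\sim_n(\vec b,v)\ \ \wedge\ \ \forall v\,\exists u\ (\vec a,u)\sim_n(\vec b,v).\tag{$*$}
\end{equation}
On tuples of a given length, $\sim_0$ is expressed by a finite conjunction of biconditionals between basic formulas. Unwinding $(*)$ a total of $n$ times therefore produces an arithmetic formula expressing $\sim_n$. Using this formula and the numerals $\bar n$ and $\bar a$, we form the arithmetic sentence
$$\sigma(n,a):\qquad \neg\,\exists y<\bar a\ \ (\bar n,y)\sim_n(\bar n,\bar a).$$
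It says that $a$ is the first number of its color, when each number $y$ is given the color $c_n(n,y)$. The function $(n,a)\mapsto\sigma(n,a)$ merely writes this sentence out. It is primitive recursive, and so it is defined by one fixed formula of arithmetic.

All this was done in $\ZFC$, and so it holds inside any model of $\ZFC$, for nonstandard $n$ as well.

\begin{sublemma}\label{Lemma.Countdown}
Suppose that $M\models\ZFC$ is countable, that $k\in\N^M$ is nonstandard, and that $\vec a\sim_k\vec b$ in $M$. Then some automorphism of $\N^M$ takes each entry of $\vec a$ to the corresponding entry of $\vec b$.
\end{sublemma}

\begin{proof}
From outside $M$, list $\N^M$ as $e_0,e_1,\dots$, and put $\vec a_0=\vec a$ and $\vec b_0=\vec b$. Given $\vec a_i\sim_{k-2i}\vec b_i$, use the last two clauses of $(*)$ in turn to find $v$ and then $u$ with
$$(\vec a_i,e_i,u)\sim_{k-2i-2}(\vec b_i,v,e_i),$$
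and call these tuples $\vec a_{i+1}$ and $\vec b_{i+1}$. Since $k$ is nonstandard, the subscript never reaches zero. At every stage the two tuples satisfy the same basic formulas, and every element eventually appears on both sides. Matching corresponding entries thus defines an automorphism.
\end{proof}

\begin{proof}[Proof of theorem \ref{Theorem.Main}]
By compactness, let $M_1$ be a countable model of $T$ with a nonstandard natural number $k$. Inside $M_1$, the coloring $y\mapsto c_k(k,y)$ has finitely many values, so some color occurs twice. Let $a<b$ be the first two numbers of that color. Then $M_1$ thinks that $\sigma(k,a)$ is true and $\sigma(k,b)$ is false.

Since $(k,b)\sim_k(k,a)$, the lemma gives an automorphism $\pi$ of $\N^{M_1}$ with $\pi(k)=k$ and $\pi(b)=a$. Automorphisms commute with definable functions, so
$$\pi\bigl(\sigma(k,b)\bigr)=\sigma(k,a).$$

Extend $\pi$ by the identity to a permutation of the whole domain of $M_1$, and let $M_2$ be the model on that domain for which $\pi:M_1\to M_2$ is an isomorphism. That is, $\pi(x)\in^{M_2}\pi(y)$ just in case $x\in^{M_1}y$. Then $M_2\models T$. The structure $\N^{M_2}$ is the image of $\N^{M_1}$ under $\pi$, which is $\N^{M_1}$ itself. And because $M_1$ thinks that $\sigma(k,b)$ is false, $M_2$ thinks that its image $\sigma(k,a)$ is false. So the two models disagree about $\sigma(k,a)$.
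\end{proof}

One can point to the source of the disagreement. The number $\pi(a)$ lies below $\pi(b)=a$, and $M_2$ thinks that it has the same color as $a$, while $M_1$ thinks that no smaller number does.

As in \cite{HY}, we have taken the language of $T$ to be countable, but this is no restriction. One first-order sentence about a new function symbol $\pi$ asserts that it restricts to an automorphism of arithmetic taking a false sentence to a true one. We have shown that this assertion is consistent with each finite part of $T$. It is therefore consistent with $T$, and the last paragraph of the proof applies to any resulting model.

\section{The argument is not special to arithmetic}\label{Section.Structures}

Colors make sense for any structure $\A$ in a finite language. The basic formulas are now those of the forms $x_i=x_j$, $R(x_{i_1},\dots,x_{i_r})$ and $f(x_{i_1},\dots,x_{i_r})=x_j$, with constants counted as functions of no arguments, and $u$ and $v$ range over $\A$. The number of $n$-colors of $m$-tuples has a finite bound depending only on $n$, $m$ and the language, and $(*)$ again yields a formula for $\sim_n$. When $\A\in M$, we write $\A^M$ for the actual structure whose elements and relations are those that $M$ attributes to $\A$. Lemma \ref{Lemma.Countdown} holds for $\A^M$ in place of $\N^M$, with the same proof word for word.

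\begin{theorem}\label{Theorem.Structures}
Let $M_1$ be a countable $\omega$-nonstandard model of $\ZFC$. Let $\A\in M_1$ be a structure in a finite language, such that the set $\N^{M_1}$ and its arithmetic operations are definable in $\A^{M_1}$ without parameters. Then there is an isomorphism $\pi$ of $M_1$ with a model $M_2$ for which
$$\N^{M_1}=\N^{M_2}\qquad\text{and}\qquad\A^{M_1}=\pi(\A)^{M_2},$$
although some sentence is true in this common structure according to $M_1$ and false in it according to $M_2$.
\end{theorem}

\begin{proof}
Form $\sigma(n,a)$ using the colors of $\A$, with $y$ ranging over the natural numbers, and with the order and the numerals replaced by their definitions in $\A$. This is still a primitive recursive function of $n$ and $a$. Choose natural numbers $k$, $a$ and $b$ as before. The lemma gives an automorphism $\pi$ of $\A^{M_1}$ fixing $k$ and taking $b$ to $a$. By the definability hypothesis, $\pi$ restricts to an automorphism of $\N^{M_1}$, and so it takes the false sentence $\sigma(k,b)$ to the true sentence $\sigma(k,a)$. Extend $\pi$ by the identity and copy $M_1$ along it to obtain $M_2$.
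\end{proof}

We may take $\A$ to be arithmetic with any finite number of iterated truth predicates, or $\langle V_{\omega+1},\in\rangle$, whose theory is projective truth, or $\langle H_{\omega_1},\in\rangle$, $\langle H_{\omega_2},\in\rangle$ or $\langle V_\delta,\in\rangle$ for an infinite ordinal $\delta$. In each case $\pi(\A)$ is $M_2$'s own version of the structure, because $\pi$ is an isomorphism. In the last case $\pi$ also fixes $\delta$, which lies outside $V_\delta$.

The colors also give the general theorem of Hamkins and Yang on undefinable predicates, in which both models extend a prescribed one.

\begin{theorem}[{\cite[theorem 5]{HY}}]\label{Theorem.Predicates}
Let $M$ be a countable model of $\ZFC$, let $\A\in M$ be a structure in a finite language, and let $S\in M$ be a subset of $\A$ such that $S^M$ is not definable with parameters in $\A^M$. Then $M$ has elementary extensions $M_1$ and $M_2$ with $\A^{M_1}=\A^{M_2}$ and $S^{M_1}\neq S^{M_2}$.
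\end{theorem}

\begin{proof}
For standard $k$ and any tuple $\vec p$ of standard length from $\A^M$, the coloring $x\mapsto c_k(\vec p,x)$ divides $\A^M$ into a standard finite number of classes. Each class is definable from $\vec p$ and any one of its members. So $S^M$ is not a union of classes, and there are $s,t\in\A^M$ such that in $M$,
$$s\in S,\qquad t\notin S,\qquad(\vec p,t)\sim_k(\vec p,s).$$
By compactness, $M$ has a countable elementary extension $M_1$ containing objects $k$, $\vec p$, $s$ and $t$ with these three properties, where now $k$ is nonstandard and $\vec p$ is a tuple, finite in the sense of $M_1$, in which every element of $\A^M$ occurs.

The lemma gives an automorphism $\pi$ of $\A^{M_1}$ that fixes the entries of $\vec p$ and takes $t$ to $s$. Extend it by the identity and copy $M_1$ along it to obtain $M_2$. An element of $M$ either lies in $\A^M$ or lies outside $\A^{M_1}$, and so $\pi$ fixes $M$ pointwise. Thus $M\prec M_2$, and the objects $\A$ and $S$ are fixed. It follows that $\A^{M_2}$ is the image of $\A^{M_1}$ under $\pi$, which is $\A^{M_1}$ itself. Finally, $s\in S^{M_1}$, but $s=\pi(t)\notin S^{M_2}$.
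\end{proof}

\section{Conclusions}\label{Section.Conclusions}

Let us take stock of what has been removed. The direct proof in \cite{HY} rests on three prior results. The first is the computable saturation of $\langle\N,\TA\rangle^M$, which is proved by overspill from a further truth predicate for that expanded structure. The second is Tarski's theorem, which shows that the type describing the two sentences is finitely realized. The third is the homogeneity of countable computably saturated structures, which is proved by realizing another type at each step of a back-and-forth construction. Derivations from Beth's theorem or from resplendency likewise use Tarski's theorem, and leave the construction of the models to the result they quote.

In section \ref{Section.Arithmetic}, the first two results are replaced by the observation that a finite coloring of the natural numbers repeats a color. A back-and-forth construction remains, but its extension step is just the definition of having the same color. The undefinability of truth has become a consequence: no parameter-free formula defines $\TA^{M_1}$ in $\N^{M_1}$, since $\pi$ would preserve the set it defined. And although the disputed sentence is necessarily nonstandard, we now know what it says. The two universes have the same numbers, sums and products, and they differ over whether $a$ is the first number of its color.

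\end{document}
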